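# Exact critical current of a Josephson junction in a two-dimensional Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the equilibrium current-phase relation of a tunnel junction between two two-dimensional (2D) Bose superfluids, with thermal phase fluctuations included to all orders. Singh *et al.* proposed that the critical current density follows the condensate density and decays as $L^{-\tau/4}$, where $L$ is the system size and $\tau$ the Berezinskii-Kosterlitz-Thouless (BKT) exponent. We replace this estimate by an exact solution of the long-wavelength theory, valid for a closed junction of any length throughout the superfluid phase. The critical current density decays as $L^{-\tau/2}$ for short junctions and saturates for long ones. We obtain the full crossover function and, in closed form, the saturation value and two universal ratios that determine $\tau$ at a single system size. For the classical-field lattice model, including vortices and density fluctuations, we prove an upper bound with the same scaling form and a lower bound independent of size.

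## I. Introduction

A Josephson junction converts a phase difference into a supercurrent [1]. In a three-dimensional Bose superfluid, its critical current is proportional to the tunneling amplitude and to the condensate density [2]. The junction can therefore serve as a probe of the order parameter [3].

Ultracold atoms have carried this idea to two dimensions. Ref. [4] realized a junction between uniform 2D clouds and obtained its critical current from its inductance. Later work on atomic junctions has addressed ring circuits [5], Fraunhofer patterns [6], fluctuation corrections [7], and the current directly after a phase imprint [8].

A 2D superfluid at temperature $T>0$ has no order parameter in the thermodynamic limit. Its correlations decay as $r^{-\tau/4}$, where $\tau=2mT/(\pi\hbar^2n_s)$ reaches 1 at the BKT transition. Here $n_s$ is the superfluid density, $m$ the boson mass, and $k_B=1$. Singh, Luick, Sobirey, and Mathey [9] combined a mean-field estimate with simulations to arrive at

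$$j_c=c\,n_0t_0\propto t_0L^{-\tau/4},\tag{1}$$

with $c$ the sound velocity, $n_0$ the condensate density, and $t_0$ the tunneling amplitude.

A separate line of work points to different exponents. A line of weak bonds in the classical XY model is the analog of the Kane-Fisher weak link [10]. Lemarié, Maccari, and Castellani [11] studied it with renormalization-group arguments and Monte Carlo simulations. In the present notation, the coupling renormalizes as $L^{-\tau/2}$ up to a crossover length. To our knowledge, the current-phase relation, the crossover function, and its amplitudes have not been obtained exactly, and no corresponding bound has been proved for a microscopic Bose gas. The exact Josephson current of Ref. [12] concerns a different system, a quantum wire at its free-fermion point.

Here we supply these results. The exponents agree with Refs. [10, 11] and are not claimed as new. We identify the Fourier coefficients of the junction's partition function with the charged partition functions of the boundary sine-Gordon model. Fendley, Lesage, and Saleur [13] expanded the latter in Jack polynomials, and Refs. [14, 15] established the connection to a Schrödinger equation. From this input we obtain the current-phase relation, Eq. (10), the critical current, Eqs. (13) and (16), and the universal ratios, Eqs. (18) and (19). The microscopic bounds, Eq. (22), are proved independently.

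Sec. II defines the models and observables, and Sec. III explains why the bulk condensate does not set the current. Sec. IV gives the current-phase relation and Sec. V the critical current. Sec. VI treats vortices and density fluctuations, and Sec. VII concludes. The appendices contain the longer derivations.

## II. Model and observables

We start from the classical-field description used in Ref. [9], on a square lattice of spacing $l$ in a box of size $L_x\times L$:

$$H=-\sum_bJ_bE_b+\sum_{\bf r}\Big[(4J-\mu+V_{\bf r})|\psi_{\bf r}|^2+\frac{g}{2l^2}|\psi_{\bf r}|^4\Big].\tag{2}$$

Here $E_b=\psi_{\bf r}^*\psi_{{\bf r}'}+{\rm c.c.}$ on the bond $b=({\bf r},{\bf r}')$, $J=\hbar^2/(2ml^2)$, $g>0$, and $V_{\bf r}\ge0$ is an arbitrary potential. We represent the barrier by a tunnel coupling. The bonds crossing the line $x=0$ have $J_b=\epsilon J$ with $0<\epsilon\le1$, and all others have $J_b=J$.

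For $\tau<1$, density fluctuations and bound vortex pairs only renormalize the parameters at long distances. The standard long-wavelength theory is the phase model

$$H=\frac\rho2\sum_{a=L,R}\int d^2r\,(\nabla\theta_a)^2-\hbar j_0\int_0^Ldy\,\cos\varphi(y).\tag{3}$$

The stiffness is $\rho=\hbar^2n_s/m$, the phase jump is $\varphi(y)=\theta_L(0,y)-\theta_R(0,y)$, and $j_0\propto t_0$ is the bare current density. We use Eq. (3) in Secs. III–V, in the limit where the short-distance cutoff $r_0$ is the smallest length. We abbreviate

$$\nu=\frac\tau2=\frac{T}{\pi\rho},\qquad\alpha=\frac{\nu}{1-\nu}=\frac{\tau}{2-\tau}.$$

Unless stated otherwise, the junction is closed. This means that $y$ is periodic and the reservoirs are long and carry no circulation. A finite length $L_x$ gives corrections of order $e^{-2\pi L_x/L}$. By conformal invariance of the gradient energy, a circular barrier of circumference $L$ inside a large cloud realizes the same model.

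We write $\varphi=\phi+\tilde\varphi$, where $\phi$ is the average along the junction, and let $Z(\phi)$ be the partition function at fixed $\phi$. The current and the critical current density are

$$I(\phi)=-\frac T\hbar\,\partial_\phi\ln Z(\phi),\qquad j_c=\frac{I'(0)}L.\tag{4}$$

This is the equilibrium version of the slope used in Ref. [9] and of the inverse inductance used in Ref. [4].

A second observable is the current immediately after a phase $\phi_0$ is imprinted on one reservoir of the equilibrium state. Its mean is exactly $Lj_{\rm in}\sin\phi_0$, with $j_{\rm in}=j_0\langle\cos\varphi\rangle$.

## III. Bulk versus edge coherence

A boundary phase of wavevector $k$ penetrates a reservoir as $e^{-|kx|}$ and costs the energy $\rho L|k||\theta_k|^2/2$. A line in the bulk is held by two such half planes and an edge by only one. The phase variance at an edge is therefore twice as large. Since tunneling couples the two edges, it does not probe the bulk condensate.

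Integrating out the reservoirs gives the energy $(\rho L/4)\sum_k|k||\varphi_k|^2$. At $j_0=0$, the field $\tilde\varphi$ is thus Gaussian with

$$\langle\tilde\varphi(y)\tilde\varphi(0)\rangle_0=-2\nu\ln\Big|2\sin\frac{\pi y}L\Big|,\qquad\langle\tilde\varphi^2\rangle_0=2\nu\ln\frac{L}{2\pi r_0}.\tag{5}$$

The second relation defines $r_0$. To first order in $j_0$, the current is $j_0\sin\phi\int dy\,e^{-\langle\tilde\varphi^2\rangle_0/2}$, so that

$$j_c=\mathcal A\,j_0\Big(\frac{2\pi r_0}L\Big)^{\tau/2},\tag{6}$$

with $\mathcal A=1$ for the closed junction. This scales as the square of the condensate fraction.

In a hard-wall box the modes are $\cos N\vartheta$ with $\vartheta=\pi y/L$, and $|k|$ is replaced by $|k|\tanh(|k|L_x/2)$. The variance is then $4\nu\sum_{N\ge1}N^{-1}\cos^2(N\vartheta)\coth(\pi NL_x/2L)$. The same wavevector cutoff gives $\sum_NN^{-1}=\ln(L/\pi r_0)$, and Eq. (6) holds with

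$$\mathcal A=\int_0^\pi\frac{d\vartheta}\pi\,\sin^\nu\!\vartheta\,\exp\Big[-4\nu\sum_{N\ge1}\frac{\cos^2N\vartheta}{N(e^{\pi NL_x/L}-1)}\Big].\tag{7}$$

The expansion parameter is

$$\lambda=\frac{\hbar j_0L}{2T}\Big(\frac{2\pi r_0}L\Big)^\nu.$$

It grows with $L$, so a long junction is nonperturbative however high the barrier is.

## IV. Current-phase relation

We normalize $Z=1$ at $j_0=0$ and expand $Z(\phi)=\sum_{Q\in\mathbb Z}Z_Qe^{iQ\phi}$, where $Z_{-Q}=Z_Q$. For $Q\ge0$, let $\chi_Q$ solve

$$\chi_Q''(u)=\Big[Q^2+s^2e^{2u}+\frac4{\nu^2}e^{2u/\nu}\Big]\chi_Q(u),\qquad s=\frac{2\lambda}{\Gamma(1+\nu)},\tag{8}$$

with $\chi_Q\simeq(se^u/2)^Q/Q!$ for $u\to-\infty$. Appendix A shows that

$$Z_Q=\lim_{u\to\infty}\frac{\chi_Q(u)}{\mathsf I_0(2e^{u/\nu})},\tag{9}$$

where $\mathsf I$ and $\mathsf K$ denote modified Bessel functions. The current-phase relation is

$$I(\phi)=\frac T\hbar\,\frac{2\sum_{Q\ge1}QZ_Q\sin Q\phi}{Z_0+2\sum_{Q\ge1}Z_Q\cos Q\phi}.\tag{10}$$

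This holds for every $\lambda$ and for $\nu<1/2$, that is, at every temperature below the BKT transition.

As a check, let $\nu\to0$ at fixed $s$. The last term of Eq. (8) becomes a hard wall at $u=0$, and $Z_Q\to\mathsf I_Q(s)$. Then $Z=e^{s\cos\phi}$ and $I=j_0L\sin\phi$, as expected for rigid phases.

An imprint controls the difference $\phi_0$ of the phases averaged over the reservoirs. The $y$-averaged phase of each reservoir is a random walk in $x$ with variance $T|x|/(\rho L)$, independent of $\varphi$. Hence $\phi_0-\phi$ is Gaussian with variance $\sigma^2=\pi\nu L_x/(3L)$. The relation $I(\phi_0)$ is therefore Eq. (10) with $Z_Q$ replaced by $Z_Qe^{-\sigma^2Q^2/2}$.

For weak coupling, Eq. (A3) gives $Z_1\simeq\lambda$ and $Z_2\simeq\lambda^2\Gamma(1+2\nu)/[2\Gamma(1+\nu)^2]$. Then $I\simeq I_1\sin\phi_0+I_2\sin2\phi_0$, with

$$\frac{I_2}{I_1}=-\lambda e^{-\sigma^2/2}\Big[1-e^{-\sigma^2}\frac{\Gamma(1+2\nu)}{\Gamma(1+\nu)^2}\Big].\tag{11}$$

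For strong coupling, $Z_Q$ is Gaussian in $Q$, see Eq. (14). Poisson summation then gives a sawtooth, thermally rounded at $\phi_0=\pm\pi$. For small $\sigma$ its linear part is

$$I=\frac{\hbar n_s}m\,\frac{L\,\phi_0}{L_x/3+2\ell_J},\tag{12}$$

with $\ell_J$ defined below.

One formula thus contains the shapes of the ideal, second-harmonic, and multimode relations found numerically in Ref. [9]. This comparison is qualitative, because those relations were extracted from oscillation amplitudes.

## V. Berezinskii-Kosterlitz-Thouless scaling of the critical current

Eqs. (4) and (10) give the critical current density at any length:

$$j_c=\frac T{\hbar L}\,\frac{\sum_QQ^2Z_Q}{\sum_QZ_Q}.\tag{13}$$

For long junctions we introduce $\kappa=[s(\nu/2)^\nu]^{1+\alpha}$, which is proportional to $L$. Appendix B shows that for $\kappa\to\infty$ and $|Q|\ll\kappa$,

$$\ln Z_Q\simeq\ln\sqrt\nu+B_{-1}\kappa-\frac{B_1Q^2}{2\kappa}+\frac{B_3Q^4}{24\kappa^3},\tag{14}$$

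$$B_N=\frac{\Gamma(1-N\alpha/2)\,\Gamma\big(N(1+\alpha)/2\big)}{\Gamma(N/2)}.\tag{15}$$

The quartic term requires $\tau<4/5$, while the others hold for all $\tau<1$.

The variance of $Q$ is therefore $\kappa/B_1$. The length cancels in Eq. (13), and $j_c$ tends to

$$j_\infty=\frac{\sqrt\pi\;j_0}{\Gamma(1-\frac\alpha2)\,\Gamma(\frac{1+\alpha}2)\,\Gamma(1+\frac\tau2)^{1+\alpha}}\Big(\frac{mj_0r_0}{\hbar n_s}\Big)^{\alpha}.\tag{16}$$

The critical current density remains finite although $n_0$ vanishes, and it scales as $t_0^{2/(2-\tau)}$.

We define the junction length scale $\ell_J=\hbar n_s/(2mj_\infty)$, so that $\kappa=B_1L/(\pi\tau\ell_J)$. Eq. (13) then takes the form $j_c=j_\infty\Phi_\tau(L/\ell_J)$, with a function $\Phi_\tau$ that contains no microscopic parameter. Its limits follow from Eqs. (6) and (16):

$$\Phi_\tau(x)\simeq\begin{cases}\Gamma(1+\nu)\,B_1^{1-\nu}\,(4\pi/x)^{\nu},&x\ll1,\\[2pt]1,&x\gg1.\end{cases}\tag{17}$$

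Two properties of a long junction depend on $\tau$ alone. First, the initial current is $j_{\rm in}=(T/\hbar L)\,\lambda\partial_\lambda\ln Z_0$, which tends to $(1+\alpha)B_{-1}T\kappa/(\hbar L)$. Its ratio to $j_c$ is $(1+\alpha)B_{-1}B_1$, and the reflection formula for the gamma function gives

$$\frac{j_{\rm in}}{j_c}=\frac{\pi\alpha}{\sin\pi\alpha}.\tag{18}$$

The initial current is the larger one because the fluctuations have not yet adjusted to the imprint.

Second, Eq. (14) gives the fourth cumulant of $Q$ as $\kappa B_3/B_1^4$. For $\tau<4/5$, the Taylor expansion of the current at $\phi=0$ is therefore

$$\frac{I(\phi)}{Lj_\infty}=\phi-\frac{B_3}{B_1^3}\,\frac{\phi^3}6+\dots,\qquad\frac{B_3}{B_1^3}=1+\frac{3\tau}2+O(\tau^2).\tag{19}$$

A long junction thus departs from the sinusoidal form by an amount that does not depend on the barrier. At $\tau=1/2$, the ratio in Eq. (18) is $1.21$ and $B_3/B_1^3=3.1$. Either ratio yields $\tau$ without a calibration of the barrier or a change of system size.

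We can check the amplitudes independently at low temperature. Harmonic fluctuations around a uniform $\phi$ give the free energy

$$-\hbar j_0L\cos\phi+\frac T2\sum_{k\ne0}\ln\Big(\frac{\rho|k|}2+\hbar j_0\cos\phi\Big).$$

Its second derivative yields, to first order in $\nu$,

$$\frac{j_c}{j_0}=1-\nu\Big[\ln\frac L{2\pi r_0}-\Psi(1+z)-\gamma_E\Big],\qquad z=\frac L{2\pi\ell_J},\tag{20}$$

where $\Psi$ is the digamma function and $\gamma_E$ is Euler's constant. The limits $z\to0$ and $z\to\infty$ reproduce Eqs. (6) and (16), since $B_1\simeq1-\nu\ln2$. For $z\to\infty$ the same free energy gives $I\propto\sin\phi\,(1+\nu\ln\cos\phi)$, which confirms Eq. (19) at this order. In addition, our $j_{\rm in}$ agrees at all $\nu$ with the known boundary expectation value in Ref. [16], and $1/\ell_J$ equals the auxiliary mass introduced there.

Eq. (20) also applies to a hard-wall box with long reservoirs, after the replacement $L\to2L$. The local exponent is

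$$-\frac{d\ln j_c}{d\ln L}=\frac\tau2\big[1-z\Psi'(1+z)\big].$$

It falls from $\tau/2$ to zero and passes through $\tau/4$ near $z=0.6$.

The currents quoted in Ref. [9] for barrier heights $\mu$ and $2\mu$ correspond to $\ell_J\approx3$ and $16\,\mu$m, if we take $L=40\,\mu$m and $n_s\approx2.25\,\mu{\rm m}^{-2}$. For the highest barrier and smallest box of their scaling analysis, we therefore expect a local exponent comparable to $\tau/4$. For their other parameters we expect a smaller one, whereas they report no barrier dependence within their error bars. Their estimator is dynamical and their barriers are moderate. We have not reanalyzed those simulations.

## VI. Vortices and density fluctuations

We now return to the lattice model of Eq. (2), without any long-wavelength approximation. Let $O_y=\psi_{R,y}^*\psi_{L,y}$ on the junction bond at position $y$. In a single realization, the current density directly after an imprint is a sinusoidal function of $\phi_0$. Its amplitude $\hat\jmath$ and the ensemble quantity $j_{\rm in}$ are

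$$\hat\jmath=\frac{2\epsilon J}{\hbar L}\Big|\sum_yO_y\Big|,\qquad j_{\rm in}=\frac{2\epsilon J}{\hbar L}\sum_y\langle O_y\rangle.$$

We define

$$\bar n=\frac{\mu+\sqrt{\mu^2+4gT/l^2}}{2g},\qquad\bar\nu=\frac{mT}{\pi\hbar^2\bar n}.\tag{21}$$

In Appendix C we prove that, for every $T>0$ and every $0<\gamma<\min(\bar\nu,1/3)$,

$$C'\epsilon^2\le j_{\rm in}\le\langle\hat\jmath^2\rangle^{1/2}\le C\Big[\epsilon\Big(\frac lL\Big)^\gamma+\epsilon^{1/(1-\gamma)}\Big].\tag{22}$$

The positive constants $C$ and $C'$ are independent of $\epsilon$, $L$, and $L_x$. The constant $C'$ depends on an upper bound for $V_{\bf r}$ at the junction.

The upper bound has the form of Eqs. (6) and (16), with $\gamma$ in place of $\nu$. For $\mu>0$ and $T\to0$, both $\bar n$ and $n_s$ approach $\mu/g$, so $\bar\nu/\nu\to1$.

Eq. (22) excludes a law of the form (1) for these currents in both limits. At fixed $\epsilon$ they stay finite as $L\to\infty$, while $n_0\to0$. For $\epsilon\to0$, the amplitude divided by $\epsilon$ decays faster than $L^{-\tau/4}$ whenever $n_s>\bar n/2$, because $\gamma$ can then be chosen above $\tau/4$.

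## VII. Conclusions

We have obtained the exact current-phase relation of a closed tunnel junction within the long-wavelength theory of a 2D Bose superfluid. The critical current is set by the coherence of the reservoir edges up to the length $\ell_J$, beyond which the junction locks the relative phase. We have given the whole crossover, the saturation amplitude, and two universal ratios. For the classical-field lattice model, we have proved bounds that rule out a proportionality between the imprinted current and the condensate density.

For a hard-wall box, we have the crossover only to first order in $j_0$ or in $\tau$. A microscopic lower bound with the sharp exponent remains open, and we have not treated damping. A circular barrier in a uniform cloud would allow a direct test of Eqs. (10), (18), and (19).

## Appendix A: Fourier coefficients of the partition function

We expand the Boltzmann weight in $j_0$ and average with Eq. (5). The coefficient of $e^{iQ\phi}$ contains $N+Q$ positive charges at points $z_i$ and $N$ negative charges at points $w_j$ of the unit circle:

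$$Z_Q=\sum_{N\ge0}\frac{\lambda^{2N+Q}}{N!\,(N+Q)!}\oint\frac{|\Delta(z)|^{2\nu}|\Delta(w)|^{2\nu}}{\prod_{i,j}|1-z_i\bar w_j|^{2\nu}}.\tag{A1}$$

Here $\Delta$ is the Vandermonde determinant and $\oint$ the average over all points. The integrals converge for $\nu<1/2$.

Following Ref. [13], we use two properties of the Jack polynomials $P_{\bf k}$ of parameter $1/\nu$ and their duals $\tilde P_{\bf k}\propto P_{\bf k}$ [17]. They are labeled by partitions ${\bf k}=(k_1\ge k_2\ge\dots)$. The Cauchy identity is $\prod_{i,j}(1-z_i\bar w_j)^{-\nu}=\sum_{\bf k}P_{\bf k}(z)\tilde P_{\bf k}(\bar w)$. The orthogonality relation in $N$ variables is

$$\frac1{N!}\oint|\Delta|^{2\nu}P_{\bf k}(z)\tilde P_{{\bf k}'}(\bar z)=\delta_{{\bf kk}'}h_{\bf k}(N),\qquad h_{\bf k}(N)=\prod_{i=1}^N\frac{\Gamma(k_i+\nu(N-i+1))}{\Gamma(\nu)\,\Gamma(k_i+1+\nu(N-i))}.\tag{A2}$$

The $N$th term of Eq. (A1) becomes $\lambda^{2N+Q}\sum_{\bf k}h_{\bf k}(N)h_{\bf k}(N+Q)$, summed over partitions with at most $N$ parts. The last $Q$ factors of $h_{\bf k}(N+Q)$ multiply to $\Gamma(1+\nu Q)/[Q!\,\Gamma(1+\nu)^Q]$. With $p=\nu Q$ and $\Lambda=\lambda^2/\Gamma(\nu)^2$, we obtain

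$$Z_Q=\frac{(s/2)^Q}{Q!}\,\Gamma(1+p)\,F(0),\tag{A3}$$

where

$$F(x)=\sum_{N\ge0}\Lambda^N\!\!\sum_{k_1\ge\dots\ge k_N\ge0}\ \prod_{i=1}^NW\big(x+k_i+\nu(N-i)\big),\qquad W(x)=\frac{\Gamma(x+\nu)\Gamma(x+p+\nu)}{\Gamma(x+1)\Gamma(x+p+1)}.$$

Since $W(x)\sim x^{2\nu-2}$, the sum $\overline W(x)=\sum_{k\ge0}W(x+k)$ is finite and tends to zero at large $x$. The $N$th term of $F$ is at most $\Lambda^N\prod_{i=0}^{N-1}\overline W(x+\nu i)$. Hence the series converges for all $\Lambda$, and $F(\infty)=1$.

Separating the terms with $k_N=0$ gives

$$F(x)=F(x+1)+\Lambda W(x)F(x+\nu).\tag{A4}$$

Any continuous solution with limit 1 obeys $F(x)=1+\Lambda\sum_kW(x+k)F(x+k+\nu)$. Iteration reproduces the series, and the remainder vanishes by the same estimate. The solution is therefore unique.

Now let $f(t)$ solve

$$f''-pf'=(e^t+\Lambda e^{\nu t})f,\qquad f\simeq2e^{pt/2}\mathsf K_p(2e^{t/2})\quad(t\to\infty).\tag{A5}$$

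This normalization is possible because $\int^\infty e^{(\nu-1/2)t}dt$ converges. For $t\to-\infty$, $f$ grows at most linearly. The transform $G(x)=\int e^{xt}f\,dt$ thus exists for $x>0$, and integration by parts gives

$$x(x+p)G(x)=G(x+1)+\Lambda G(x+\nu).$$

It follows that $G(x)/[\Gamma(x)\Gamma(x+p)]$ solves Eq. (A4). It tends to 1, because large $t$ dominates at large $x$ and the Bessel form in Eq. (A5) has the transform $\Gamma(x)\Gamma(x+p)$. It therefore equals $F(x)$. Integrating Eq. (A5) over all $t$ yields

$$\lim_{t\to-\infty}(pf-f')=G(1)+\Lambda G(\nu)=\Gamma(1+p)F(0).\tag{A6}$$

The function $\chi_+(u)=\frac\nu2e^{-Qu}f(2u/\nu)$ solves Eq. (8). We evaluate the constant Wronskian $\chi_+\chi_Q'-\chi_+'\chi_Q$ at both ends. At $u\to-\infty$ it equals $Z_Q$, by Eqs. (A3) and (A6). At $u\to\infty$ we have $\chi_+\simeq\nu\mathsf K_0(2e^{u/\nu})$, whose Wronskian with $\mathsf I_0(2e^{u/\nu})$ is 1. This proves Eq. (9), which is the form of the correspondence of Refs. [14, 15] needed here.

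## Appendix B: Long-junction limit

We set $se^u=\kappa e^v$. Eq. (8) becomes $\chi''=P^2\chi$, with

$$P^2=P_0^2+\kappa^2e^{2v/\nu},\qquad P_0^2=Q^2+\kappa^2e^{2v}.$$

There is no real turning point, and $1/\kappa$ is the WKB parameter. For $e^v\ll1$, the solution is $\mathsf I_Q(\kappa e^v)$. For $P_0\gg1$, this function has the Debye form $(2\pi P_0)^{-1/2}e^{S_0}$, where $S_0=P_0+Q\ln[\kappa e^v/(Q+P_0)]$. Matching in the overlap region gives

$$\chi_Q\simeq(2\pi P)^{-1/2}\exp\Big[S_0+\int_{-\infty}^v(P-P_0)\,dv'\Big].$$

We divide by $\mathsf I_0(\nu\kappa e^{v/\nu})\simeq(2\pi\nu P)^{-1/2}\exp(\nu\kappa e^{v/\nu})$ and find $Z_Q\simeq\sqrt\nu\,e^{S(Q)}$, with

$$S(Q)=\lim_{v\to\infty}\Big[S_0+\int_{-\infty}^v(P-P_0)\,dv'-\nu\kappa e^{v/\nu}\Big].$$

Since $\partial_QS_0\to0$ at large $v$,

$$S(0)=\kappa\int_{-\infty}^\infty\Big(\sqrt{e^{2v}+e^{2v/\nu}}-e^{v/\nu}\Big)dv,\qquad S'(Q)=-Q\int_{-\infty}^\infty\Big(\frac1{P_0}-\frac1P\Big)dv.\tag{B1}$$

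Substituting $t=e^{2v/\alpha}$ reduces the required integrals to beta functions. We find $S(0)=B_{-1}\kappa$ and

$$\int_{-\infty}^\infty e^{-Nv}\big[1-(1+e^{2v/\alpha})^{-N/2}\big]dv=\frac{B_N}N,\qquad0<N\alpha<2.$$

Expanding Eq. (B1) in $q=Q/\kappa$ gives $S'=-B_1q+B_3q^3/6+\dots$, which is Eq. (14). The cubic term requires $3\alpha<2$, that is, $\tau<4/5$. The corresponding expansion at fixed $Q$ is known from Ref. [15].

By Eq. (B1), $S'$ depends only on $q$, is negative for $q>0$, and tends to $-\infty$ at large $q$. The sums over $Q$ are thus dominated by $|Q|\lesssim\sqrt\kappa$, and Laplace's method applies. The next WKB order adds $\kappa^{-1}$ times a continuous function of $q$ to $\ln Z_Q$. It varies by $o(1/\kappa)$ over this range, so it does not affect the leading second and fourth cumulants.

## Appendix C: Bounds for the lattice model

We combine the complex rotation of McBryan and Spencer [18] with a bound on the density and an induction over length scales.

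Lengths are in units of $l$, and a bond is located at its midpoint. Let $U=g/l^2$, and let $N_\delta$ be the positive root of $UN^2=T+(\mu+4J\delta)N$. Then $\bar\nu=T/(2\pi JN_0)$. Since $\gamma<\bar\nu$, we can fix $\delta>0$ and $r_1\ge1$ such that

$$2\pi\gamma(1+\delta)JN_\delta\le T,\qquad e^{1/r_1}\le1+\delta.\tag{C1}$$

We allow general couplings and call them *admissible* if $0\le J_b\le(1+\delta)J$ on every bond.

**Density.** Integration by parts gives $\langle\psi_{\bf r}^*\,\partial H/\partial\psi_{\bf r}^*\rangle=T$, or

$$U\langle|\psi_{\bf r}|^4\rangle=T+(\mu-4J-V_{\bf r})\langle|\psi_{\bf r}|^2\rangle+\tfrac12\sum_{b\ni{\bf r}}J_b\langle E_b\rangle.\tag{C2}$$

Let $N$ be the largest value of $\langle|\psi_{\bf r}|^2\rangle$, so that $|\langle E_b\rangle|\le2N$. At a site where the maximum is attained, Eq. (C2) implies $UN^2\le T+(\mu+4J\delta)N$. Hence $N\le N_\delta$ for all admissible couplings. Eq. (C2) then also bounds $\langle|\psi_{\bf r}|^4\rangle$ uniformly.

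**Complex rotation.** We shift the phase of each $\psi_{\bf r}$ by $ia_{\bf r}$, which leaves the periodic integrals unchanged. The real part of $E_b$ becomes $E_b\cosh\nabla_ba$. If a monomial $O$ acquires the factor $e^{-D}$, taking absolute values gives

$$|\langle O\rangle_J|\le e^{-D}\,\frac{\mathcal Z[J']}{\mathcal Z[J]}\,\langle|O|\rangle_{J'},\qquad J_b'=J_b\cosh\nabla_ba.\tag{C3}$$

The lattice partition functions obey

$$\ln\frac{\mathcal Z[J']}{\mathcal Z[J]}=\frac1T\int_0^1dt\sum_b(J_b'-J_b)\langle E_b\rangle_{J+t(J'-J)}.\tag{C4}$$

For a junction bond $y_0$ and a radius $R>2r_1$, we choose

$$a_{\bf r}=\pm\gamma\ln\frac{R}{2\max(r,r_1)}\quad\text{for }r<R/2,\tag{C5}$$

and $a_{\bf r}=0$ otherwise. Here $r$ is the distance from $y_0$, and the upper sign applies in the left reservoir. For $O=O_{y_0}$, this gives $e^{-D}=(2r_1/R)^{2\gamma}$.

Comparison with $\frac12\int(\nabla a)^2$ shows that the sum of $\cosh\nabla_ba-1$ over reservoir bonds is at most $\pi\gamma^2\ln R+O(1)$. The walls of the box only remove nonnegative terms. If $J'$ is admissible, Eq. (C1) therefore bounds the reservoir part of Eq. (C4) by $\gamma\ln R+C_1$. The constant $C_1\ge0$ does not depend on $R$, on the box, or on the admissible couplings.

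**Induction.** We set

$$K=2N_\delta(2r_1)^{2\gamma}e^{C_1+1},\qquad C_2=3+\frac4{1-3\gamma},\qquad c_0=\min\Big(1,\frac T{C_2KJ}\Big).$$

We call admissible couplings *good at* $(y_0,R)$ if, within distance $R$ of $y_0$, reservoir bonds obey $J_b\le Je^{1/R}$ and junction bonds obey $J_b\le c_0JR^{\gamma-1}$. We claim that, for $R\ge1$, this implies

$$|\langle E_{y_0}\rangle|\le KR^{-\gamma}.\tag{C6}$$

For $R\le2r_1$, the claim follows from the density bound. Let $R>2r_1$, assume the claim for all radii up to $R/4$, and apply the rotation (C5).

The couplings $J'$ are admissible. A modified reservoir bond has $J_b'\le J\exp(1/R+\gamma^2/2r_1^2)\le Je^{1/r_1}$. A modified junction bond has $J_b'\le c_0JR^{3\gamma-1}\le c_0J$.

Consider a junction bond $y$ at distance $d$ from $y_0$, with $2\le d<R/2$. All bonds within $d/2$ of $y$ lie at distances between $d/2$ and $R$ from $y_0$. The reservoir bonds among them have $|\nabla_ba|\le4\gamma/d$, so

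$$J_b'\le J\exp(1/R+8\gamma^2/d^2)\le Je^{2/d}.$$

Because $3\gamma<1$, the junction bonds among them have

$$J_b'\le c_0JR^{\gamma-1}(R/d)^{2\gamma}\le c_0J(d/2)^{\gamma-1}.$$

All interpolating couplings in Eq. (C4) are thus good at $(y,d/2)$. The induction hypothesis gives $|\langle E_y\rangle|\le K(d/2)^{-\gamma}$ for them.

There are at most three junction bonds with $d\le1$, and for these we use $|\langle E_y\rangle|\le K$. The junction part of Eq. (C4) is then at most

$$\frac{c_0JK}T\Big[3+2^{1+\gamma}R^{3\gamma-1}\sum_{1\le d\le R}d^{-3\gamma}\Big]\le\frac{c_0JKC_2}T\le1.$$

Together with the reservoir part, this gives

$$\mathcal Z[J']/\mathcal Z[J]\le e^{C_1+1}R^\gamma.\tag{C7}$$

Eq. (C3) and $\langle|O_{y_0}|\rangle\le N_\delta$ now yield Eq. (C6), which completes the induction.

**Upper bound.** The physical couplings are good at $(y,R)$ for every $y$ and every $1\le R\le R_\epsilon=(c_0/\epsilon)^{1/(1-\gamma)}$. For two junction bonds, let $R=\min(|y-y'|/2,R_\epsilon)$.

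If $R>2r_1$, we apply the rotation (C5) at $y$ and its negative at $y'$. The first leaves the couplings good at $(y',R)$, so Eq. (C7) applies twice. With the fourth-moment bound, Eq. (C3) gives $|\langle O_yO_{y'}^*\rangle|\le{\rm const}\times R^{-2\gamma}$. If $R\le2r_1$, the fourth-moment bound alone suffices. In both cases,

$$|\langle O_yO_{y'}^*\rangle|\le{\rm const}\times\big[(1+|y-y'|)^{-2\gamma}+R_\epsilon^{-2\gamma}\big].$$

Summing over $y$ and $y'$, with $2\gamma<1$, proves the last inequality in Eq. (22). The middle one is the Cauchy-Schwarz inequality.

**Lower bound.** Ginibre's inequality [19] states that, for nonnegative couplings and single-site weights that depend only on $|\psi_{\bf r}|$, each $\langle E_b\rangle$ is nondecreasing in every coupling. We may therefore bound $\langle E_y\rangle$ from below by switching off all other bonds.

In the remaining two-site problem, $\langle E_y\rangle$ vanishes at $\epsilon=0$ and has the derivative $J\,{\rm Var}(E_y)/T$ with respect to $\epsilon$. This derivative has a positive minimum for $0\le\epsilon\le1$ and bounded $V_{\bf r}$. Hence $\langle E_y\rangle\ge{\rm const}\times\epsilon$, and $j_{\rm in}\ge C'\epsilon^2$.
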